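\documentclass[journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Non-Adaptive Group Testing Attains the Entropy Bound for Every Ferromagnetic Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In group testing, a small set of defective items is sought using pooled tests, and knowledge of the correlations between items can reduce the number of tests. Lau, Scarlett and Sun proposed the Ising model as a description of these correlations, leaving open how many tests it requires. We answer this question for approximate recovery under every ferromagnetic prior $\mu$, allowing an arbitrary graph or hypergraph, arbitrary non-negative couplings, and arbitrary fields. (i) Over any binary-input channel of capacity $C$, one randomized non-adaptive design with $(M+\epsilon k\log_2\frac nk)/C$ tests approximately recovers each set of at most $k$ items whose probability is at least $2^{-M}$. This matches, to first order, the converse for fully adaptive schemes. The design is computed from the model parameters in polynomial time, and decoding takes $O(n)$ time. (ii) The sign condition is necessary: with negative couplings, non-adaptive testing can require an arbitrarily large multiple of the entropy. The main tool is Edmonds' theorem on disjoint branchings, which we use to convert the energy function of the prior into a Bloom filter.
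\end{abstract}

\section{Introduction}

Pooled testing goes back to Dorfman's proposal for blood screening \cite{Dor43}, and it is now a basic model of sparse inference \cite{AJS19}. One seeks about $k$ defective items among $n$, and a test reports whether a chosen pool contains at least one of them. When all sets of size $k$ are equally likely, the number of tests needed for approximate recovery is asymptotic to the entropy of the defective set, even if all pools are fixed in advance.

Correlations lower the entropy, but it is much less clear that non-adaptive tests can realize the saving. A group of defectives that is easy to identify still makes its pools positive, and so hides the defectives that are hard to identify. To avoid this, the design must place correlated items in common pools without knowing which groups will occur. In this paper, we show that this can always be done when the interactions are ferromagnetic.

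We first specify the problem, and then describe earlier work and our results.

\subsection{Problem Setup}

\subsubsection{Observation Model}
The items are $V=\{1,\dots,n\}$, and the defective set is $S\subseteq V$. The noiseless outcome of a test is $1$ if its pool meets $S$, and $0$ otherwise. We observe this bit through a fixed memoryless channel $W$ with a finite output alphabet and capacity $C>0$. Noiseless testing has $C=1$, and symmetric noise of level $\rho$ has $C=1-H_2(\rho)$, where $H_2$ is the binary entropy function. Logarithms have base $2$, and throughout we write
\[
N=\log(n/k).
\]

\subsubsection{Probabilistic Priors}
Let $E$ be a family of subsets of $V$, each of size at least two. A prior is \emph{ferromagnetic} if it has the form
\begin{equation}\label{eq:prior}
\mu(A)=\frac{2^{-c(A)}}{Z},\qquad c(A)=\sum_{v\in A}\phi_v-\sum_{e\in E:\,e\subseteq A}\lambda_e ,
\end{equation}
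with all $\lambda_e\ge0$ and arbitrary real $\phi_v$. When $E$ consists of pairs, a change to $\pm1$ variables shows that these are exactly the Ising models of \cite{LSS22} with non-negative edge strengths. We assume nothing about degrees, temperature or decay of correlations.

The self-information of a set is $\imath(A)=-\log\mu(A)$, so the entropy of $S\sim\mu$ is $\EE[\imath(S)]$. The family of sparse and likely sets is
\[
\Sc(k,M)=\{A\subseteq V: |A|\le k,\ \imath(A)\le M\}.
\]

\subsubsection{Test Designs}
A design is \emph{non-adaptive} if all $t$ pools are chosen before any outcome is seen. Our designs are non-adaptive, may depend on $\mu$, and may use randomness that is known to the decoder. In statements about running time, we count $n+|E|$ and the parameters as the input, and suppress the rounding of real numbers.

\subsubsection{Recovery Criteria}
We measure the error of an estimate $\Shat$ by $|S\sd\Shat|$, the total number of false positives and false negatives. This is within a factor of two of the distance used in \cite{LSS22}. Approximate recovery asks that it be a small fraction of $k$.

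\subsection{Related Work}

\subsubsection{Information-theoretic limits of group testing}
Under the uniform prior, Malyutov \cite{Mal78} found the number of tests for fixed $k$. For $k=\Theta(n^\theta)$, Scarlett and Cevher \cite{SC16} showed that $(1+o(1))kN/C$ tests suffice for approximate recovery, in the noiseless and symmetric noise models.

\subsubsection{Decoding techniques}
Spatial coupling attains this number of tests in polynomial time, both without noise \cite{CGHL20} and with noise \cite{CHH24}. Our decoder instead hashes the items, recovers the hash values, and keeps the items whose hash values were all found. This is the principle of the Bloom filter \cite{Blo70}, and related steps appear in group testing based on list recovery \cite{INR10} and on binary splitting \cite{CN20,PS20}. Weighted Bloom filters \cite{BGJ06} let the number of hash values depend on the item. The new ingredient here is the rule by which correlated items \emph{share} hash values.

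\subsubsection{Group testing with prior information}
The closest work is that of Lau, Scarlett and Sun \cite{LSS22}. They studied Bernoulli designs when $S$ is uniform on a family $\Sc$ with $\log|\Sc|\sim\beta kN$. Their bound equals $\log|\Sc|$ for some structures and exceeds it for others. They also introduced the Ising prior, with integer and linear programming decoders that they evaluated numerically, and explicitly left aside guarantees on the number of tests for that prior.

Guarantees are available for independent non-identical items \cite{LCH14,KJP14}, for community models \cite{NSG21,ACO21}, and for models in which whole components of a random subgraph are infected \cite{AU21,NKC22}. Decoding under Markov priors is studied in \cite{PSC24}. For arbitrary families \cite{GLS22} and arbitrary priors \cite{NSB24}, \emph{adaptive} algorithms use a number of tests of the order of the entropy plus a term depending on $k$. The non-adaptive and semi-non-adaptive bounds in those works, which concern exact recovery, carry an additional factor of $k$. Recently, Li, Chai and Zhang \cite{LCZ26} studied clustered infections on a graph, and obtained an $O(kN)$ guarantee for a total variation decoder. To our knowledge, no earlier non-adaptive scheme comes within a constant factor of the entropy for Ising priors on general graphs, even with unlimited computation.

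\subsection{Contributions}
\begin{itemize}
\item \emph{A sharp threshold for all ferromagnetic priors.} In the regime $\imath(S)\sim\beta kN$, the optimal number of tests is $(\beta+o(1))kN/C$, and adaptivity does not reduce it (Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}).
\item \emph{Efficient design and decoding.} The design is computed without sampling from $\mu$ or estimating $Z$, and the decoder runs in linear time.
\item \emph{Necessity of the sign condition.} For Ising priors with couplings of both signs, no constant multiple of the entropy suffices (Theorem~\ref{thm:neg}).
\end{itemize}

\section{Theoretical Bounds for Ferromagnetic Priors}

\subsection{General Achievability and Converse Bounds}

\subsubsection{Achievability}
Our main result holds for each likely set separately.

\begin{theorem}\label{thm:main}
Fix the channel $W$ and $\epsilon\in(0,1)$. There is a constant $N_0$ such that the following holds whenever $k\ge1$ and $N\ge N_0$. For every ferromagnetic prior and every $M\ge0$, there are a randomized non-adaptive design with
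\begin{equation}\label{eq:main}
t\le\frac{M+\epsilon kN}{C}
\end{equation}
tests and a decoder such that
\[
\PP\big[|S\sd\Shat|>\epsilon k\big]\le\epsilon\quad\text{for every }S\in\Sc(k,M).
\]
For fixed $\epsilon$ and $W$, the design is sampled in polynomial time from $(E,\lambda,\phi,k,M)$, and the decoder runs in time $O(n)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The constant $N_0$ does not depend on the prior. The theorem covers every sublinear scaling of $k$, as well as small constant prevalence. It also covers a mismatched model: whatever the true law of $S$, the error probability is at most $\epsilon+\PP[S\notin\Sc(k,M)]$.

\subsubsection{Converse}
The matching lower bound is a standard information-spectrum argument (cf.~\cite{VH94}), which we include for completeness.

\begin{theorem}\label{thm:conv}
There is a constant $\sigma$, depending only on $W$, with the following property. Let $S\sim\mu$ for any prior $\mu$, and let $0<\alpha k\le n$ and $x>0$. Every adaptive scheme with $t$ tests satisfies
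\begin{multline*}
\PP\big[|S\sd\Shat|>\alpha k\big]\\
\ge\PP\Big[\imath(S)>Ct+\alpha k\log\frac{\mathrm{e}n}{\alpha k}+2x\Big]-\frac{\sigma^2t}{x^2}-2^{-x}.
\end{multline*}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

Thus the upper quantiles of $\imath(S)$ govern both bounds. When $\imath(S)$ concentrates, we obtain a sharp threshold.

\begin{corollary}\label{cor:sharp}
Consider a sequence of ferromagnetic priors with $k=\EE|S|$ and $1\le k=o(n)$, such that $\imath(S)/(kN)\to\beta>0$ in probability.
\begin{enumerate}
\item Some deterministic non-adaptive design with $(\beta+o(1))kN/C$ tests achieves $|S\sd\Shat|=o(k)$ with probability $1-o(1)$.
\item For each fixed $\beta'<\beta$ and $\alpha\in(0,\beta-\beta')$, every adaptive scheme with at most $\beta'kN/C$ tests has $|S\sd\Shat|>\alpha k$ with probability $1-o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
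See Appendix~\ref{app:conv}.
\end{proof}

\subsection{Block, Imbalanced and Community Structure}

Theorem~\ref{thm:main} also applies to a model-based family $\Sc$ whenever some ferromagnet gives all of its members large probability. For the block structure of \cite{LSS22}, take the blocks as hyperedges, with very large $\phi_v$ and with $\lambda_e$ chosen so that a full block has energy $N$. For their imbalanced structure, take the product prior with the appropriate rate on each part. In both cases $\imath(S)=\log|\Sc|+O(k)$ on $\Sc$, so $(\log|\Sc|+o(kN))/C$ tests suffice.

The theorem remains valid if some vertices are \emph{hidden}, meaning that they count towards $n$, $k$ and $\imath(S)$ but can be neither tested nor reported (see the end of Appendix~\ref{app:main}). Giving each community a hidden vertex turns the family model of \cite{NSG21} into a limit of ferromagnetic priors on a forest. Any number of nested levels of communities can be treated in this way.

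\subsection{Negative Couplings}

Negative edge strengths are also permitted in \cite{LSS22}. They change the answer.

\begin{theorem}\label{thm:neg}
For every $L$, there are $\alpha,\beta>0$ and a sequence of pairwise Ising priors, with couplings of both signs, such that $k=\EE|S|=\Theta(\sqrt n)$ and $\imath(S)/(kN)\to\beta$ in probability, and the following holds. Even without noise, every non-adaptive scheme with $\PP[|S\sd\Shat|>\alpha k]\to0$ uses at least $L\beta kN$ tests for all large $n$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:neg}.
\end{proof}

\section{Test Design and Decoding Rule}

\subsection{Label Systems}

We give each item $v$ a bounded set $\Lambda(v)$ of labels, and write $\Lambda(S)=\bigcup_{v\in S}\Lambda(v)$. Each label in $\Lambda(S)$ will cost about $\Delta$ bits to detect, and each label outside $\Lambda(S)$ will be falsely detected with probability at most $2^{-\Delta}$. We therefore want a likely set to use few labels, while the other items have enough labels that it does not use. The next result achieves both, and is the core of the paper.

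\begin{proposition}\label{prop:labels}
Fix an integer $J\ge324$, let $N$ be sufficiently large in terms of $J$, and put $\Delta=N/J$. Let $k\ge1$ and $0\le M\le kN+2k$. For every ferromagnetic prior, a randomized polynomial-time algorithm assigns at most $J+5$ labels to each item, so that every $S\in\Sc(k,M)$ satisfies
\begin{align}
\EE\big[(\Delta|\Lambda(S)|-M)^+\big]&\le kN/\sqrt J,\label{eq:few}\\
\EE\sum_{v\notin S}2^{-\Delta|\Lambda(v)\setminus\Lambda(S)|}&\le4k\,2^{-\Delta}.\label{eq:sep}
\end{align}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:labels}.
\end{proof}

The proof sorts the items into levels. Level $j$ has at most about $k2^{j\Delta}$ items, and each of them receives one label in each of the layers $0,\dots,j$. In each layer we arrange the items in a random forest, and give a common label to each piece of a partition of that forest. Up to a small error, $S$ needs a new label only at a defective item that has no defective parent. Edmonds' theorem lets us choose the forests so that, on average, each such event is paid for by $\Delta$ bits of $\imath(S)$.

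Replacing a graph by a random tree is familiar from label prediction on graphs \cite{CGV13}. Here no constant factor may be lost, and the forests of all layers must share a single energy budget.

\subsection{Hashing Design and Decoder}\label{sec:design}

Set $r=\lceil\sqrt J\rceil$, $\xi=J^{-1/8}$ and
\[
K=\frac{M+\epsilon kN/2}{\Delta},\quad b=\Big\lceil\frac{(1+\xi)K}{r}\Big\rceil,\quad s=r\lceil2^\Delta\rceil .
\]
\begin{enumerate}
\item Form $b$ blocks of $s$ \emph{slots} each. Hash every label independently to a uniformly random slot. Identify a slot with the pool of all items that have a label hashed to it.
\item In each block, treat the slots as items and apply a standard design for at most $r$ defectives among $s$ (Lemma~\ref{lem:block}). A test of several slots is performed on the union of their pools.
\item Decode each block separately, obtaining at most $r$ positive slots from it.
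\item Output the items all of whose labels were hashed to positive slots.
\end{enumerate}
Only the labels depend on the interactions in the prior.

\subsection{Advantages, Limitations, and Comparisons}

The scheme needs no marginal probabilities of $\mu$, and its decoder solves no optimization problem over the graph. On the other hand, its constants are large and have not been optimized. Our results do not analyze the linear programming decoders of \cite{LSS22}.

Because of the additive term in \eqref{eq:main}, the bound is sharp when $M$ has order $kN$, which is the regime considered in \cite{LSS22}. When $M=o(kN)$, it shows only that $o(kN)$ tests suffice.

We also do not determine the non-adaptive threshold for exact recovery. Without noise, and with $k=\Theta(n^\theta)$ for some $\theta\in(0,1)$, a second stage gives exact recovery at the same first-order cost. One tests the members of $\Shat$ individually, and searches the other items for at most $\epsilon k$ defectives using $O(\epsilon k\log n)$ standard tests \cite{AJS19}.

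\appendices

\section{Proof of Proposition~\ref{prop:labels} (Label Systems)}\label{app:labels}

\subsection{Notation}

We may assume that $\Sc=\Sc(k,M)$ is non-empty. Define
\[
g(A)=c(A)-\min c+M+|A|,
\]
and write $g(B\mid A)=g(A\cup B)-g(A)$. Each indicator $\mathbf 1\{e\subseteq A\}$ is supermodular, so $g$ is submodular. In particular, it can be minimized in polynomial time \cite{GLS88}.

For $S\in\Sc$ we have $c(S)+\log Z\le M$, and always $\log Z\ge-\min c$. Hence $c(S)-\min c\le M$ and $Z2^{\min c}\le2^M$. It follows that
\begin{gather}
g(A)\ge M+|A|\ \text{ for all }A,\qquad \sum_{A\subseteq V}2^{-g(A)}\le1,\label{eq:kraft}\\
g(S)\le2M+k\le3kN\ \text{ for all }S\in\Sc.\label{eq:gS}
\end{gather}
Let $\Pc$ be the set of $p\in[0,1]^n$ with
\[
\sum_vp_v\le k,\qquad \int_0^1g(\{v:p_v>q\})\,dq\le3kN.
\]
The integral is the Lov\'asz extension of $g$, which is convex \cite{Lov83}. So $\Pc$ is a convex set with a polynomial-time separation oracle. By \eqref{eq:gS}, it contains $\mathbf 1_S$ for every $S\in\Sc$.

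One may think of $p$ as a guess for the marginal probabilities. We construct labels for a given $p\in\Pc$, and choose $p$ in the last subsection. For a vector $x$, we write $x(A)=\sum_{v\in A}x_v$.

\subsection{Levels}

\begin{lemma}\label{lem:levels}
Given $p\in\Pc$, one can find in polynomial time sets $R_0\subseteq\dots\subseteq R_J\subseteq V$ such that, for every $j$:
\begin{enumerate}
\item[(a)] $p_v\le2^{-j\Delta}$ for all $v\notin R_j$;
\item[(b)] $|R_j|\le k2^{(j+1)\Delta}$;
\item[(c)] $g(B\mid R_i)\ge(j-i)\Delta$ for all $0\le i\le j$ and all non-empty $B\subseteq V\setminus R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g\ge0$ and $p\in\Pc$, some $q\in[0,2^{-j\Delta}]$ has a level set $Q_j=\{v:p_v>q\}$ with $g(Q_j)\le3kN2^{j\Delta}$.

To construct $R_j$, start from $R=R_{j-1}\cup Q_j$, or from $R=Q_0$ if $j=0$. For each $i<j$ in turn, as long as some non-empty $B\subseteq V\setminus R$ has $g(B\mid R_i)<(j-i)\Delta$, add $B$ to $R$. Finally, let $R_j$ minimize $g$ among the supersets of $R$. Property (a) is immediate. Property (c) holds for $i<j$ by the stopping rule, and for $i=j$ by minimality.

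For (b), put $y=(j-i)\Delta$, and let $B_1,\dots,B_m$ be the disjoint sets added for the index $i$. By submodularity, adding any $\ell$ of them to $R_i$ increases $g$ by at most $\ell y$. Summing over all subfamilies and using \eqref{eq:kraft} gives
\[
2^{-g(R_i)}(1+2^{-y})^m\le1.
\]
Since $\log(1+z)\ge z$ on $[0,1]$, we obtain $m\le2^yg(R_i)$.

Each addition increases $g(R)$ by at most $y\le N$, again by submodularity. The initial value is at most $g(R_{j-1})+g(Q_j)$, and the last step does not increase $g$. Therefore the numbers $G_j=2^{-j\Delta}g(R_j)$ satisfy
\[
G_j\le3kN+(N+1)\sum_{i<j}G_i .
\]
By induction, $G_j\le3kN(N+2)^j$. This is at most $k2^\Delta$ when $N$ is large in terms of $J$, and (b) follows from $|R_j|\le g(R_j)$.
\end{proof}

Put $R_{J+1}=V$, and define the levels $U_{-1}=R_0$ and $U_j=R_{j+1}\setminus R_j$ for $0\le j\le J$. By (b) and $n=k2^{J\Delta}$,
\begin{equation}\label{eq:Usize}
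|U_j|\le k2^{(j+2)\Delta}\qquad(-1\le j\le J).
\end{equation}

\subsection{Forests}

A \emph{spanning branching with root set $X$} in a digraph is a set of arcs without directed cycles, in which no arc enters a node of $X$ and exactly one arc enters every other node. We use the following theorem; see also \cite[Thm.~61]{BF16}.

\begin{lemma}[Edmonds \cite{Edm73}]\label{lem:edmonds}
A digraph has arc-disjoint spanning branchings with root sets $X_0,\dots,X_{j-1}$ if and only if every non-empty set $Y$ of nodes is entered by at least $\#\{i:X_i\cap Y=\emptyset\}$ arcs.
\end{lemma}

We need its fractional form. Suppose that the arcs have non-negative capacities, and that the capacity entering each non-empty $Y$ is at least $\Delta\,\#\{i:X_i\cap Y=\emptyset\}$. Then there are random spanning branchings $\mathcal B_i$, with root sets $X_i$, such that every arc $a$ satisfies
\begin{equation}\label{eq:frac}
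\Delta\sum_i\PP[a\in\mathcal B_i]\le\mathrm{cap}(a).
\end{equation}
To see this, replace $a$ by $\lceil m\,\mathrm{cap}(a)/\Delta\rceil$ parallel arcs, and repeat each root set $m$ times. Apply Lemma~\ref{lem:edmonds}, let $\mathcal B_i$ be uniform among its $m$ branchings, and let $m\to\infty$ along a convergent subsequence.

Condition \eqref{eq:frac} involves only the marginal laws, so we take the $\mathcal B_i$ to be independent. Linear functions can be optimized over branchings in polynomial time. Hence such laws can be found in polynomial time, by the equivalence of optimization and separation \cite{GLS88}.

\begin{lemma}\label{lem:forests}
One can sample independent rooted forests $F_0,\dots,F_J$, where $F_i$ has vertex set $V\setminus R_i$, with the following property. Let $\tau_i(S)$ count the vertices of $S\setminus R_i$ that have no parent in $F_i$, or whose parent is outside $S$. Then every $S\in\Sc$ satisfies
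\[
\Delta\sum_{i=0}^J\EE[\tau_i(S)]\le M+k+\Delta k .
\]
\end{lemma}

\begin{proof}
The vertices of $U_i$ will be roots of $F_i$. Over all $i$, they contribute at most $k$ to $\sum_i\tau_i(S)$. We now fix $1\le j\le J$, and choose the parents of the vertices of $U_j$ in the layers $i<j$.

\emph{Step 1: Distributing the couplings.} Let $E_j$ consist of those $e\in E$ that are contained in $R_{j+1}$ and meet $U_j$. For $A\subseteq R_j$ and $B\subseteq U_j$,
\[
g(B\mid A)=\sum_{v\in B}(\phi_v+1)-\sum_{e\in E_j:\,e\subseteq A\cup B}\lambda_e .
\]
By Lemma~\ref{lem:levels}(c), $g(B\mid R_j)\ge0$ for all $B\subseteq U_j$. This is Hall's condition for distributing each $\lambda_e$ among the vertices of $e\cap U_j$, where $v$ can receive at most $\phi_v+1$. A maximum flow therefore gives numbers $a_{e,v}\ge0$, for $e\in E_j$ and $v\in e\cap U_j$, with
\[
\sum_va_{e,v}=\lambda_e,\qquad a_v:=\phi_v+1-\sum_ea_{e,v}\ge0 .
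\]
Substituting, we obtain a formula with non-negative terms:
\begin{equation}\label{eq:cut}
g(B\mid A)=\sum_{v\in B}\Big(a_v+\sum_{e\in E_j:\,v\in e\not\subseteq A\cup B}a_{e,v}\Big).
\end{equation}

\emph{Step 2: Packing branchings.} As is usual for hypergraphs (cf.~\cite{FKK03}), we represent hyperedges by nodes. Form a digraph on $U_j\cup E_j\cup\{o\}$, where $o$ is a new node. For each $v\in U_j$, include an arc $o\to v$ of capacity $a_v$. For each $e\in E_j$ and $v\in e\cap U_j$, include an arc $e\to v$ of capacity $a_{e,v}$ and an arc $v\to e$ of capacity $N$. For $0\le i<j$, take the root set
\[
X_i=\{o\}\cup\{e\in E_j: e\cap(R_j\setminus R_i)\ne\emptyset\}.
\]
These sets decrease with $i$.

Let $Y$ be a non-empty set of nodes that misses some $X_i$, and take the least such $i$. Then $Y$ misses exactly $j-i$ root sets, and we must show that capacity at least $(j-i)\Delta$ enters $Y$. This is clear if an arc $v\to e$ enters $Y$, so suppose that none does.

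Put $B=Y\cap U_j$. Each node $e\in Y$ has $e\cap U_j\subseteq B$, and also $e\cap R_j\subseteq R_i$ because $e\notin X_i$. Thus $e\subseteq R_i\cup B$. Since $o\notin Y$ and every $e\in E_j$ meets $U_j$, the set $B$ is non-empty. Moreover, every arc counted in \eqref{eq:cut} with $A=R_i$ enters $Y$. The entering capacity is therefore at least $g(B\mid R_i)\ge(j-i)\Delta$, by Lemma~\ref{lem:levels}(c).

We obtain independent branchings $\mathcal B_0,\dots,\mathcal B_{j-1}$ satisfying \eqref{eq:frac}. We also sample independently for different $j$.

\emph{Step 3: Defining the parents.} Consider the arc of $\mathcal B_i$ entering $v\in U_j$.
\begin{itemize}
\item If it comes from $o$, then $v$ is a root of $F_i$.
\item If it comes from $e\in X_i$, the parent of $v$ is the least vertex of $e\cap(R_j\setminus R_i)$.
\item If it comes from $e\notin X_i$, the parent of $v$ is the tail of the arc of $\mathcal B_i$ entering $e$.
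\end{itemize}
A parent either precedes $v$ in $\mathcal B_i$, or lies in a lower level and outside $R_i$. Hence $F_i$ is a forest on $V\setminus R_i$.

In the last two cases the parent belongs to $e$. So if $v\in S\cap U_j$ is counted in $\tau_i(S)$, its entering arc is either $o\to v$, or $e\to v$ with $e\not\subseteq S$. By \eqref{eq:cut}, the total capacity of all such arcs is $g(S\cap U_j\mid S\cap R_j)$. By \eqref{eq:frac}, this bounds the contribution of $U_j$ to $\Delta\sum_{i<j}\EE[\tau_i(S)]$. The sum over $j$ telescopes to
\[
g(S)-g(S\cap R_1)\le(2M+k)-M ,
\]
by \eqref{eq:kraft} and \eqref{eq:gS}.
\end{proof}

The variables $\tau_i(S)$ are independent and lie in $[0,k]$, and $\tau_J(S)$ is deterministic. Their sum thus has standard deviation at most $k\sqrt J/2$, and so
\begin{equation}\label{eq:tops}
\EE\Big[\Big(\Delta\sum_i\tau_i(S)-M\Big)^+\Big]\le k+\Delta k+\frac{\Delta k\sqrt J}{2}.
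\end{equation}

\subsection{Cells and labels}

We partition each $F_i$ into \emph{cells}. Put $q=2^{-i\Delta}$, and give each vertex $v$ of $F_i$ the mass $p_v\le q$.

While some vertex has remaining proper descendants of total mass at least $(J+1)q$, take a deepest such vertex $u$. The remaining subtree of each child of $u$ has mass less than $(J+2)q$. Remove these subtrees one at a time until the removed mass reaches $(J+1)q$. The removed vertices form a cell, and we call $u$ its \emph{anchor}. When this process stops, each remaining tree becomes a cell without an anchor.

Write $\Gamma_i(v)$ for the cell containing $v$. The construction has three properties:
\begin{itemize}
\item Every cell has mass at most $(2J+3)q$.
\item There are at most $k/((J+1)q)$ anchored cells.
\item The parent of a vertex, if it exists, lies in the same cell or is the anchor of that cell.
\end{itemize}

An item $v\in U_j$ receives the labels $(i,\Gamma_i(v))$ for $0\le i\le j$, and four private labels that belong to no other item. This is at most $J+5$ labels.

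Let $\gamma'_u$ be the number of cells, over all layers, that are anchored at $u$. Define
\[
\gamma''_u=\sum_{i:\,u\notin R_i}\ \sum_{j\ge i}|\Gamma_i(u)\cap U_j|\,2^{-(j-i+3)\Delta},
\]
and put $\gamma=\gamma'+\gamma''$, so that $0\le\gamma_u\le2(J+1)n$.

Each anchor in layer $i$ has mass at most $2^{-i\Delta}$, so $\langle\gamma',p\rangle\le k$. Exchanging the order of summation and using \eqref{eq:Usize},
\begin{align*}
\langle\gamma'',p\rangle&=\sum_i\sum_{j\ge i}\sum_{v\in U_j}p(\Gamma_i(v))\,2^{-(j-i+3)\Delta}\\
&\le(J+1)^2(2J+3)\,k2^{-\Delta}\le k
\end{align*}
for large $N$. Hence, for every outcome of the forests,
\begin{equation}\label{eq:gammap}
\langle\gamma,p\rangle\le2k .
\end{equation}

Now let $S\in\Sc$. If a cell of layer $i$ meets $S$, consider a vertex of $S$ in that cell of least depth. Either it is counted in $\tau_i(S)$, or its parent is the anchor and lies in $S$. Therefore
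\begin{equation}\label{eq:count}
|\Lambda(S)|\le\sum_i\tau_i(S)+\gamma(S)+4k .
\end{equation}

Next, consider $v\in U_j\setminus S$. If none of its cells meets $S$, then $|\Lambda(v)\setminus\Lambda(S)|=j+5$. By \eqref{eq:Usize}, all such items together contribute at most $(J+2)k2^{-3\Delta}\le k2^{-\Delta}$ to the sum in \eqref{eq:sep}. Otherwise, let $i$ be the largest layer in which $\Gamma_i(v)$ meets $S$. Then $|\Lambda(v)\setminus\Lambda(S)|\ge j-i+4$, and we charge the term of $v$ to some $u\in S\cap\Gamma_i(v)$. The total charged to $u$ is at most $2^{-\Delta}\gamma''_u$. Thus
\begin{equation}\label{eq:false}
\sum_{v\notin S}2^{-\Delta|\Lambda(v)\setminus\Lambda(S)|}\le2^{-\Delta}\big(k+\gamma(S)\big).
\end{equation}

\subsection{Choice of $p$}

It remains to make $\gamma(S)$ small on average for every $S\in\Sc$. We use online gradient ascent \cite{Zin03}. Put $D=4(J+1)^2n^3$, so that $\|\gamma\|_2^2\le D$, and let $T=nD$.

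Start from any $p^1\in\Pc$. In round $m=1,\dots,T$, run the construction above with $p^m$ and fresh randomness, obtaining labels $\Lambda^m$ and a vector $\gamma^m$. Let $p^{m+1}$ be the Euclidean projection of $p^m+\gamma^m/D$ onto $\Pc$. For every $x\in\Pc$,
\[
\|p^{m+1}-x\|_2^2\le\|p^m-x\|_2^2-\frac2D\langle\gamma^m,x-p^m\rangle+\frac1D .
\]
Sum over $m$, and use $\|p^1-x\|_2^2\le n$ and \eqref{eq:gammap}. This gives
\[
\frac1T\sum_{m=1}^T\langle\gamma^m,x\rangle\le2k+1\le3k .
\]

We output $\Lambda^m$ for an independent, uniformly random $m$. Taking $x=\mathbf 1_S$ shows that $\EE[\gamma(S)]\le3k$ for every $S\in\Sc$, so \eqref{eq:false} gives \eqref{eq:sep}. The bound \eqref{eq:tops} holds in each round, conditionally on the earlier rounds. Combining it with \eqref{eq:count} and $\Delta\ge1$,
\[
\EE\big[(\Delta|\Lambda(S)|-M)^+\big]\le\Delta k\Big(9+\frac{\sqrt J}2\Big)\le\frac{kN}{\sqrt J},
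\]
since $J\ge324$. This is \eqref{eq:few}. There are polynomially many rounds, and each takes polynomial time. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main} (General Achievability Result)}\label{app:main}

\subsection{A bounded number of defectives}

The following lemma is essentially classical \cite{Mal78}. We prove it because we need a version with \emph{at most} $r$ defectives.

\begin{lemma}\label{lem:block}
Fix $r\ge1$ and $\xi\in(0,1)$. There is a random non-adaptive design on $s$ items with $\lceil(1+\xi)r(\log s)/C\rceil$ tests, and a decoder running in time $O(s^r\log s)$, with the following properties. The decoder always returns at most $r$ items. Each defective set of size at most $r$ is returned exactly with probability at least $1-\delta_s$, where $\delta_s\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $\pi$ be the probability of the input $1$ under a capacity-achieving distribution. Omit each item from each test independently with probability $(1-\pi)^{1/r}$. Let $\ell(A)$ be the likelihood of the outcomes if $A$ is the defective set. The decoder maximizes $s^{-(1+\xi/2)|A|}\ell(A)$ over $|A|\le r$.

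Let $D$ be the true set, and let $A\subseteq D$. For a single test, with inclusion indicators $X_v$ and outcome $Y$, we claim that
\begin{equation}\label{eq:mi}
I(X_{D\setminus A};Y\mid X_A)\ge C\,|D\setminus A|/r .
\end{equation}
If $|D|=r$, number $D$ so that $D\setminus A$ comes first. The terms $I(X_i;Y\mid X_{i+1},\dots,X_r)$ sum to $C$. They are non-increasing in $i$, by independence and symmetry, and the left side of \eqref{eq:mi} is the sum of the first $|D\setminus A|$ of them. If $|D|<r$, add $r-|D|$ new defectives to both $D$ and $A$. This multiplies the left side by the probability that they are all omitted, so the claim follows from the first case.

Let $Q_A$ be the conditional probability of the observed outcomes given the columns of the design indexed by $A$. By \eqref{eq:mi} and the law of large numbers, with probability $1-o(1)$,
\begin{equation}\label{eq:true}
\ell(D)>s^{(1+3\xi/4)|D\setminus A|}\,Q_A\quad\text{for all }A\subsetneq D.
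\end{equation}
If $F$ is disjoint from $D$, its columns are independent of the outcomes and of the columns in $A$. Hence $\EE[\ell(A\cup F)/Q_A]\le1$. By Markov's inequality, with probability $1-o(1)$, every $A\subseteq D$ satisfies $\ell(A)\le s^{\xi/4}Q_A$ and
\[
\sum_{F:\,F\cap D=\emptyset,\ 1\le|F|\le r}s^{-(1+\xi/2)|F|}\ell(A\cup F)<Q_A .
\]
As $Q_D=\ell(D)$, the last inequality excludes the proper supersets of $D$. Together with \eqref{eq:true}, these two bounds exclude every $A\cup F$ with $A\subsetneq D$.
\end{proof}

\subsection{Analysis of the design}

We may assume $M\le kN+2k$. Otherwise, replace $\mu$ by the prior with $E=\emptyset$ and $\phi_v=N$, under which every set of size at most $k$ has self-information at most $kN+2k$.

Use the scheme of Section~\ref{sec:design}. We choose $J$ large in terms of $\epsilon$, and then $N_0$ large in terms of $J$, $\epsilon$ and $W$.

\emph{Number of tests.} We have $(\log s)/\Delta\to1$ as $N\to\infty$, and $r\Delta\le2kN/\sqrt J$. Hence, for large $N$,
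\[
Ct\le(1+\xi)^2br\Delta\le(1+\xi)^3\Big(M+\frac{\epsilon kN}2+\frac{2kN}{\sqrt J}\Big).
\]
Since $M\le2kN$, this is at most $M+\epsilon kN$ for large $J$.

\emph{False negatives.} Fix $S\in\Sc(k,M)$. A slot contains a defective item exactly when a label of $\Lambda(S)$ is hashed to it. By \eqref{eq:few},
\[
\PP[|\Lambda(S)|>K]\le\frac{2}{\epsilon\sqrt J}.
\]
Condition on labels with $|\Lambda(S)|\le K$, and fix a label in $\Lambda(S)$. The number of other labels of $\Lambda(S)$ in its block is binomial, with mean at most $r/(1+\xi)$. By the Chernoff bound, it reaches $r$ with probability at most $\exp(-\xi^2r/6)\le\exp(-J^{1/4}/6)$. If it does not, the block is decoded correctly with probability at least $1-\delta_s$. The conditional expectation of $|S\setminus\Shat|$ is therefore at most
\[
k(J+5)\big(\exp(-J^{1/4}/6)+\delta_s\big).
\]

\emph{False positives.} Given the labels, the set of slots declared positive depends only on the hash values of $\Lambda(S)$, the block designs and the noise. It is thus independent of the hash values of all other labels. It contains at most a fraction $r/s\le2^{-\Delta}$ of the slots. So an item $v\notin S$ is output with probability at most $2^{-\Delta|\Lambda(v)\setminus\Lambda(S)|}$, and \eqref{eq:sep} gives $\EE|\Shat\setminus S|\le4k2^{-\Delta}$.

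By Markov's inequality, $\PP[|S\sd\Shat|>\epsilon k]$ is at most
\[
\frac2{\epsilon\sqrt J}+\frac{(J+5)\big(\exp(-J^{1/4}/6)+\delta_s\big)+4\cdot2^{-\Delta}}{\epsilon}.
\]
This is at most $\epsilon$ for our choices of $J$ and $N_0$.

\emph{Running time.} For fixed $J$ there are $O(k)$ blocks, and $s^r=O(2^{r\Delta})=O(2^{N/2})$ because $r\le J/2$. Decoding all blocks takes time $O(kN2^{N/2})=O(n)$. The final step makes at most $J+5$ lookups per item. \hfill$\square$

If some vertices are hidden, we leave them out of all pools. The slots that contain defectives then come from a subset of $\Lambda(S)$, and both error estimates apply unchanged to the visible items.

\section{Proofs of Theorem~\ref{thm:conv} and Corollary~\ref{cor:sharp} (Converse and Sharp Threshold)}\label{app:conv}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By conditioning on its randomness, we may assume that the scheme is deterministic. Let $P^*$ be the capacity-achieving output distribution, so that $D(W(\cdot\mid u)\,\|\,P^*)\le C$ for $u\in\{0,1\}$. With $u_i$ the noiseless outcome of test $i$, put
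\[
\Sigma=\sum_{i=1}^t\log\frac{W(Y_i\mid u_i)}{P^*(Y_i)}.
\]
Given $S$ and the past, each term has mean at most $C$ and variance at most a constant $\sigma^2$. Chebyshev's inequality for martingales gives $\PP[\Sigma>Ct+x]\le\sigma^2t/x^2$.

Let $M'=Ct+\alpha k\log\frac{\mathrm{e}n}{\alpha k}+2x$. For each outcome sequence $\mathbf y$, at most $(\mathrm{e}n/(\alpha k))^{\alpha k}$ sets lie within distance $\alpha k$ of $\Shat(\mathbf y)$. The probability that $\imath(S)>M'$, $\Sigma\le Ct+x$ and $|S\sd\Shat|\le\alpha k$ all hold is therefore at most
\[
\sum_{\mathbf y}\Big(\frac{\mathrm{e}n}{\alpha k}\Big)^{\alpha k}2^{-M'}2^{Ct+x}\prod_iP^*(y_i)=2^{-x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For the first part, apply Theorem~\ref{thm:main} with size bound $k/\sqrt\epsilon$ and $M=(\beta+\epsilon)kN$. It uses at most $(\beta+\epsilon+\sqrt\epsilon)kN/C$ tests. By Markov's inequality for $|S|$, it makes at most $\sqrt\epsilon k$ errors except with probability $\epsilon+\sqrt\epsilon+o(1)$. Let $\epsilon\to0$ slowly, and fix the randomness of the design by averaging. For the second part, take $x=(kN)^{2/3}$ in Theorem~\ref{thm:conv}.
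\end{proof}

\section{Proof of Theorem~\ref{thm:neg} (Negative Couplings)}\label{app:neg}

\subsection{The prior}

For infinitely many $d$, there are arbitrarily large $d$-regular graphs whose second largest adjacency eigenvalue is at most $2\sqrt d$ \cite{LPS88}. Fix a large such $d$, and take such a graph on $m\to\infty$ vertices. A vertex set $B$ spans at most $d|B|^2/(2m)+\sqrt d\,|B|$ edges. This is at most $2\sqrt d\,|B|$ when $|B|\le2m/\sqrt d$.

The items are the vertices and the edges, so $n=m(1+d/2)$. Each vertex is defective independently with probability $q=m^{-1/2}$. Given the vertices, the edges are independent, and an edge with zero, one or two defective endpoints is defective with probability $q/d$, $1/2$ or $1-q/d$, respectively.

The conditional probability of the state of an edge is a positive function of three $\pm1$ spins that is unchanged when all three are flipped. Its logarithm is therefore a constant plus pairwise terms, and the prior is an Ising model. The coupling between the two endpoints of an edge is negative.

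We have $k\sim mq(d+3)/2$ and $N\sim\log(1/q)$. Let $S'$ be the set of defective edges with no defective endpoint. With probability $1-o(1)$, there are $(1+o(1))mq$ defective vertices and $|S'|=(1+o(1))mq/2$. Each of these items contributes $(1+o(1))N$ to $\imath(S)$, and all remaining terms have total expectation $O(k)$. Hence $\imath(S)\sim\frac32mqN$ in probability, and $\beta=3/(d+3)$.

\subsection{The lower bound}

Reveal to the decoder the states of all vertices, and of all edges with a defective endpoint. Call this information $\mathcal G$. The other edges are independently defective with probability $q/d$, so $H(S'\mid\mathcal G)\sim mqN/2$.

Consider a test with outcome $Y$. Let $B$ be the set of endpoints of the edges in its pool, and put $x=q|B|$. If $z$ vertices of $B$ are defective, then at least $z/2$ edges of the pool have a defective endpoint. The probability that the pool contains no revealed defective is thus at most
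\[
\EE[2^{-z/2}]=\big(1-q(1-2^{-1/2})\big)^{|B|}\le\exp(-x/4).
\]
Outside this event, $\mathcal G$ determines $Y$.

If $|B|>2m/\sqrt d$, it follows that $H(Y\mid\mathcal G)=o(1)$. Otherwise, the pool has at most $2\sqrt d\,|B|$ edges, so given $\mathcal G$ it meets $S'$ with probability at most $2x/\sqrt d$. Using $H_2(u)\le2\sqrt u$, we obtain in both cases, for large $m$,
\begin{equation}\label{eq:pertest}
H(Y\mid\mathcal G)\le\max_{x\ge0}\,2\sqrt{2x}\,\exp(-x/4)\,d^{-1/4}\le3d^{-1/4}.
\end{equation}

Set $\alpha=1/(2d+6)$, so that $\alpha k\sim mq/4$, and suppose that $\PP[|S\sd\Shat|>\alpha k]\to0$. Let $\Shat'$ consist of the unrevealed edges in $\Shat$, or be empty if there are more than $2k$ of them. Then $|S'\sd\Shat'|\le\alpha k$ with probability $1-o(1)$, and always $|S'\sd\Shat'|\le|S'|+2k$. Since $|S'|/k$ is bounded in $L^2$, we get $\EE|S'\sd\Shat'|\le(\alpha+o(1))k$. Consequently,
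\[
H(S'\mid\Shat')\le nH_2\big((\alpha+o(1))k/n\big)\sim mqN/4 .
\]
Given $\mathcal G$ and the design, the outcomes must therefore carry at least $(1-o(1))mqN/4$ bits about $S'$. By \eqref{eq:pertest},
\[
t\ge\Big(\frac{d^{1/4}}{12}-o(1)\Big)mqN=\Big(\frac{d^{1/4}}{18}-o(1)\Big)\beta kN .
\]
Choosing $d^{1/4}>18L$ completes the proof. \hfill$\square$

\end{document}
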